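\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Complete spectral data for Anosov maps in any dimension]
{Complete spectral data for analytic Anosov maps of tori of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every sufficiently high power of any hyperbolic automorphism of the $d$-dimensional torus has a family of analytic deformations, with $d$ complex parameters, for which all Pollicott--Ruelle resonances and their multiplicities can be written down in closed form. The deformations are defined implicitly by Blaschke factors. We also construct, in every dimension, explicit volume-preserving birational Anosov diffeomorphisms whose resonances are known for all parameter values. As consequences we obtain the rates of correlation decay and exact asymptotics for the number of resonances.
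\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The rates at which a chaotic map forgets its initial state, its Pollicott--Ruelle resonances, are eigenvalues of a transfer operator. For Anosov diffeomorphisms this picture rests on anisotropic spaces of distributions (see \cite{BKL,GL} and the monograph \cite{Ba}), and for analytic maps the operator can be made trace class \cite{Ru,FR,Je}. The general theory says little about where the resonances lie. A linear automorphism has none apart from $1$, and even the generic existence of a further resonance near such a map of the two-torus requires a careful argument \cite{Ad}. Models whose whole spectrum can be computed are therefore valuable, and they are rare.

Nonlinear models of this kind were first obtained from Blaschke products for expanding circle maps \cite{SBJ13,BJS}. Slipantschuk, Bandtlow and Just \cite{SBJ17} then computed all resonances of a one-parameter deformation of the cat map, by showing that its transfer operator is triangular in the Fourier basis. A two-parameter formula announced there was proved by Pollicott and Sewell \cite{PS}. The most general result so far is that of \cite{SBJ22}, where resonances are expressed through multipliers of attracting fixed points in bidiscs, and solvable rational maps are found in every homotopy class of Anosov diffeomorphisms of the two-torus. These examples have since been used to test the sharpness of J\'ez\'equel's bound on the number of resonances \cite{Je}, and to study analytic mixing rates \cite{Sh} and random compositions \cite{JP}.

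All of these Anosov examples are two-dimensional, and higher dimensions are left for future work in \cite{SBJ22}. Beyond maps assembled from two-dimensional ones, we know of no Anosov diffeomorphism of a torus of dimension $d\geq3$ whose non-trivial resonances have all been computed. A general hyperbolic matrix also lacks the positivity on which the bidisc method relies, since it may have many expanding and contracting directions and no real eigenvalue. We shall construct solvable deformations of all high powers of every such matrix.

Let $\T^d=\R^d/2\pi\Z^d$ with $d\geq2$. We also use the coordinates $z_j=\exp(ix_j)$ and write $z^n=z_1^{n_1}\cdots z_d^{n_d}$. For a complex number $\alpha$ with $|\alpha|<1$ put
\begin{equation}\label{blaschke}
b_\alpha(\zeta)=\frac{\zeta+\alpha}{1+\bar\alpha\zeta}\,,\qquad
\psi_\alpha(\theta)=2\arg(1+\alpha e^{-i\theta})\,.
\end{equation}
Then $b_\alpha(e^{i\theta})=e^{i(\theta+\psi_\alpha(\theta))}$ and $1+\psi_\alpha'>0$. For $y\in\Z$ let $\alpha^{[y]}=\alpha^y$ if $y\geq0$ and $\alpha^{[y]}=\bar\alpha^{-y}$ if $y<0$, with $0^0=1$. For $\lambda=(\lambda_1,\dots,\lambda_d)$ in the unit polydisc and $n\in\Z^d$ we set
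\[
\lambda^{[n]}=\prod_{j=1}^d\lambda_j^{[n_j]}\,,\qquad
\psi(\theta)=(\psi_{\lambda_1}(\theta_1),\dots,\psi_{\lambda_d}(\theta_d))\,,\qquad
\supp n=\{j:n_j\neq0\}\,.
\]
Given $A\in\GL(d,\Z)$ and integer $d\times d$ matrices $V,P,R$, consider the relation
\begin{equation}\label{rel}
x'=Ax+V\psi(Px+Rx')\,,
\end{equation}
which is algebraic in the coordinates $z,z'$. For small $\lambda$ the right-hand side is a contraction in $x'$. The relation then defines an analytic diffeomorphism $x\mapsto x'$ of $\T^d$, which tends to $A$ in the $C^1$ topology as $\lambda\to0$.

For a diffeomorphism $T$ we study the composition operator $\cC f=f\circ T$ on Hilbert spaces $\cH_a$, $a>0$, which are adapted to $T$ and defined in Section~\ref{sec2}. We say that $T$ has \emph{spectral data} $(\Lambda_n)_{n\in\Z^d}$ if, for all small $a>0$, the operator $\cC$ is trace class on $\cH_a$ and its non-zero eigenvalues, repeated according to algebraic multiplicity, are exactly the non-zero members of the family $(\Lambda_n)$. These eigenvalues are the Pollicott--Ruelle resonances of $T$ in the usual sense. Our main result is the following.

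\begin{theorem}\label{thmA}
Let $A\in\GL(d,\Z)$ be hyperbolic. For every sufficiently large $k\in\mathbb N$ there are a positive integer $q$, odd integers $c_I$ indexed by $I\subset\{1,\dots,d\}$ with $c_\emptyset=1$, and a family $T_\lambda$ of analytic Anosov diffeomorphisms of $\T^d$, defined for $\lambda$ near $0\in\C^d$, with the following properties.
\begin{itemize}
\item[i)] $T_\lambda$ is the composition of two maps of the form \eqref{rel}, and $T_0=A^k$.
\item[ii)] $T_\lambda$ has the spectral data
\begin{equation}\label{specA}
\Lambda_n=c_{\supp n}\,\lambda^{[qn]}\qquad(n\in\Z^d)\,.
\end{equation}
\end{itemize}
\end{theorem}

Nothing is assumed about $A$ beyond hyperbolicity. The integers $q$ and $c_I$ are given in \eqref{qc}. Although $\lambda$ is small, formula \eqref{specA} is exact.

In special homotopy classes we can remove the smallness assumption and write the maps explicitly. Let $G$ be an invertible symmetric integer $d\times d$ matrix with zero diagonal and columns $g_1,\dots,g_d$. Let $\sigma_j$ be the shear which changes only the $j$th coordinate, according to
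\begin{equation}\label{shear}
z_j\mapsto z_j\,b_{\lambda_j}(z^{g_j})\,.
\end{equation}
As $z^{g_j}$ does not involve $z_j$, this map is birational and preserves Haar measure.

\begin{theorem}\label{thmB}
For every such $G$ and every $\lambda$ in the unit polydisc, $T=\sigma_d\circ\dots\circ\sigma_1$ is a volume-preserving analytic Anosov diffeomorphism with spectral data
\begin{equation}\label{specB}
\Lambda_n=\lambda^{[n]}\qquad(n\in\Z^d)\,.
\end{equation}
Its unstable dimension is the number of positive eigenvalues of $G$.
\end{theorem}

For $d=2$ and off-diagonal entries $1$ this is the two-parameter formula of \cite{SBJ17,PS}. Setting also $\lambda_2=0$ gives, up to an exchange of coordinates and the sign of the parameter, the map and spectrum in the main theorem of \cite{SBJ17}. The simplest new case is
\[
z_1'=z_1b_{\lambda_1}(z_2z_3)\,,\qquad z_2'=z_2b_{\lambda_2}(z_1'z_3)\,,\qquad z_3'=z_3b_{\lambda_3}(z_1'z_2')\,,
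\]
whose linear part has the irreducible characteristic polynomial $X^3-7X^2+5X-1$.

In the next two corollaries $T$ is any of the maps in the two theorems. In the case of Theorem~\ref{thmA} we take $\lambda$ so small that $|\Lambda_n|<1$ for $n\neq0$, and in the case of Theorem~\ref{thmB} we put $q=1$.

\begin{cor}\label{cora}
Let $\mu$ be the SRB measure of $T$ and let $g,h$ be analytic functions on $\T^d$. The correlation function
\[
C_{gh}(N)=\int g\cdot h\circ T^N\,d\mu-\int g\,d\mu\int h\,d\mu
\]
satisfies $\limsup_{N\to\infty}|C_{gh}(N)|^{1/N}\leq\max_{n\neq0}|\Lambda_n|$. Its Z-transform $\sum_{N\geq0}\zeta^{-N}C_{gh}(N)$ extends meromorphically to $\C\setminus\{0\}$, with poles contained in $\{\Lambda_n:n\neq0\}$. In Theorem~\ref{thmB} the bound equals $\max_j|\lambda_j|$, whatever $d$ and $G$ are, and it is attained.
\end{cor}

\begin{cor}\label{corb}
Suppose that exactly $m\geq1$ of the $\lambda_j$ are non-zero. As $r\to0$, the number of resonances of modulus at least $r$, counted with multiplicity, is
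\[
\frac{2^m}{m!}\,\frac{|\log r|^m}{\prod_{\lambda_j\neq0}q\log(1/|\lambda_j|)}+O(|\log r|^{m-1})\,.
\]
\end{cor}

For $m=d$ this is a Weyl law of the largest order allowed by the bound $O(|\log r|^d)$ of \cite{Je}.

The paper is arranged as follows. Section~\ref{sec2} introduces the spaces $\cH_a$ and reduces the spectral problem to a computation of traces. Section~\ref{sec3} proves Theorem~\ref{thmB}, which is the easier of the two. Section~\ref{sec4} proves Theorem~\ref{thmA}, using an inequality deferred to Appendix~\ref{appa}. The corollaries are derived in Section~\ref{sec5}.

\section{Hilbert space and transfer operator}\label{sec2}

The material in this section follows the method of Faure and Roy \cite{FR}; see also \cite{SBJ22,Je}. We include proofs because we need a version valid in all dimensions and far from linear maps. Throughout, $T$ is an analytic diffeomorphism of $\T^d$, $dx$ is normalised Haar measure, and $e_n(x)=e^{in\cdot x}=z^n$.

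\begin{defn}
An \emph{escape function} for $T$ is a continuous function $w:\R^d\to\R$, positively homogeneous of degree one, such that
\begin{equation}\label{escape}
w(DT(x)^\top\eta)>w(\eta)\qquad(x\in\T^d,\ \eta\neq0)\,.
\end{equation}
\end{defn}

By compactness, \eqref{escape} survives $C^1$-small changes of $T$, as well as changes of $w$ that are uniformly small on the unit sphere. We may therefore assume that $w$ is Lipschitz, with constant $L$ say. Note that \eqref{escape} prevents $DT^N(x)$ from having the eigenvalue $1$.

Given such a $w$ and $a>0$, let $\cH_a$ be the Hilbert space of formal Fourier series $f=\sum_nf_ne_n$ with
\[
\|f\|_a^2=\sum_{n\in\Z^d}|f_n|^2e^{-2aw(n)}<\infty\,.
\]
The functions $e^{aw(n)}e_n$ form an orthonormal basis, and each analytic function lies in $\cH_a$ for all small $a$. Put
\[
\Gamma(n,m)=\int_{\T^d}e^{i(n\cdot T(x)-m\cdot x)}\,dx\,.
\]

\begin{lem}\label{lemdecay}
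For every sufficiently small $a>0$ there are $C,c>0$ such that
\[
|\Gamma(n,m)|\,e^{a(w(n)-w(m))}\leq Ce^{-c(|n|+|m|)}\qquad(n,m\in\Z^d)\,.
\]
\end{lem}

\begin{proof}
Let $M=\max_x\|DT(x)\|$ and choose $\gamma>0$ with $w(DT(x)^\top\eta)\geq w(\eta)+\gamma|\eta|$ for all $x,\eta$. For $\rho=|n|+|m|>0$ put
\[
v(x)=\rho^{-1}(DT(x)^\top n-m)\,,\qquad\delta=\min_x|v(x)|\,.
\]
Evaluating at a point where the minimum is attained gives $|m|\leq M|n|+\rho\delta$, hence $|n|\geq\rho(1-\delta)/(1+M)$, and
\[
w(n)-w(m)\leq L\rho\delta-\gamma|n|\leq\rho\Bigl(L\delta-\gamma\frac{1-\delta}{1+M}\Bigr)\,.
\]
So there are $\delta_0,c_0>0$ such that $w(n)-w(m)\leq-c_0\rho$ whenever $\delta\leq\delta_0$. In that case the bound $|\Gamma(n,m)|\leq1$ suffices.

Suppose now that $\delta>\delta_0$. The vector fields $v$ are bounded in $C^1$ uniformly in $n$ and $m$. By Stokes' theorem we may move the contour of integration to $x+i\tau v(x)$, for a small $\tau>0$ independent of $n$ and $m$. On the new contour the imaginary part of the phase is
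\[
\tau\rho|v(x)|^2+O(\tau^2\rho|v(x)|^2)\geq\tau\delta_0^2\rho/2\,,
\]
and the Jacobian is uniformly bounded. Thus $|\Gamma(n,m)|\leq Ce^{-\tau\delta_0^2\rho/2}$. Since $|w(n)-w(m)|\leq L\rho$, the assertion follows for $a<\tau\delta_0^2/(2L)$.
\end{proof}

To evaluate traces we use a standard regularisation. Let $F$ be a smooth map of a torus $\T^D$ to itself whose zeros are all non-degenerate, and let $u$ be continuous. The heat kernel $\sum_ne^{-\epsilon|n|^2}e_n$ is an approximate identity, so a change of variables near each zero gives
\begin{equation}\label{heat}
\lim_{\epsilon\downarrow0}\sum_{n\in\Z^D}e^{-\epsilon|n|^2}\int_{\T^D}e^{in\cdot F(x)}u(x)\,dx=\sum_{F(x)=0}\frac{u(x)}{|\det DF(x)|}\,.
\end{equation}

\begin{prop}\label{proptrace}
Suppose that $T$ has an escape function and that $a>0$ is small. Then $(\cC f)_m=\sum_nf_n\Gamma(n,m)$ defines a trace class operator on $\cH_a$, with $\cC^Nf=f\circ T^N$ for $f\in L^2\cap\cH_a$. For $N\geq1$,
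\begin{equation}\label{trace}
\tr\cC^N=\sum_{n\in\Z^d}\int(e_n\circ T^N)\,\bar e_n\,dx=\sum_{T^Nx=x}\frac1{|\det(\Id-DT^N(x))|}\,.
\end{equation}
If $(\Lambda_n)$ is an absolutely summable family such that these sums equal $\sum_n\Lambda_n^N$ for all $N\geq1$, then $T$ has the spectral data $(\Lambda_n)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemdecay} the matrix of $\cC$ in the orthonormal basis has absolutely summable entries, so $\cC$ is trace class. Composition with $T$ is bounded on $L^2$ and has the matrix $\Gamma$. It therefore agrees with $\cC$ on $L^2\cap\cH_a$ and preserves this intersection. This gives the formula for $\cC^Nf$ and the first equality in \eqref{trace}, with an absolutely convergent series. The second equality is \eqref{heat} with $F(x)=T^N(x)-x$.

Under the last hypothesis we have, for small $s\in\C$,
\[
\det(\Id-s\cC)=\exp\Bigl(-\sum_{N\geq1}\frac{s^N}N\tr\cC^N\Bigr)=\prod_n(1-s\Lambda_n)\,.
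\]
The outer expressions are entire in $s$, so they agree everywhere. The zeros of the Fredholm determinant are the reciprocals of the non-zero eigenvalues, and their orders are the algebraic multiplicities \cite[Chapter~3]{Si}.
\end{proof}

By \eqref{trace}, $\det(\Id-s\cC)$ is the dynamical determinant of $T$. For a smooth Anosov diffeomorphism the zeros of this function are the reciprocals of the resonances for $C^\infty$ observables, with multiplicities (see \cite{LT} and \cite[Theorem~2]{Je}). The spectral data thus depend neither on $w$ nor on $a$.

\section{Spectral data for products of shears}\label{sec3}

As in \cite{SBJ17}, the source of solvability is that powers of a Blaschke factor have one-sided Fourier series. For $y,\kappa\in\Z$ let
\[
M_\alpha(y,\kappa)=\frac1{2\pi}\int_0^{2\pi}b_\alpha(e^{i\theta})^ye^{-i\kappa\theta}\,d\theta\,.
\]

\begin{lem}\label{lemM}
We have $M_\alpha(y,0)=\alpha^{[y]}$. If $\kappa\neq0$ and $\kappa y\leq0$, then $M_\alpha(y,\kappa)=0$.
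\end{lem}

\begin{proof}
The case $y=0$ is trivial. For $y>0$ the function $b_\alpha^y$ is holomorphic on the closed unit disc and takes the value $\alpha^y$ at $0$. The case $y<0$ follows from $M_\alpha(-y,-\kappa)=\overline{M_\alpha(y,\kappa)}$.
\end{proof}

Hyperbolicity will come from a monotone quadratic form, a classical device (see \cite{Le,Wo}). The point is that the dual form also makes the transfer operator triangular.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The derivative of $\sigma_j$ adds $\tau(Gh)_j$ to the $j$th component of a tangent vector $h$, where $\tau=1+\psi_{\lambda_j}'((Gx)_j)>0$. Since $G_{jj}=0$, this increases $h\cdot Gh$ by $2\tau(Gh)_j^2$. If none of the $d$ shears produces an increase, then $h$ is never changed and $Gh=0$, so $h=0$. Hence $DT$ strictly increases the non-degenerate form $h\cdot Gh$ on non-zero vectors. By Lewowicz's criterion \cite{Le}, a diffeomorphism of a compact manifold with this property is Anosov. The form is positive definite on the unstable spaces and negative definite on the stable ones, which determines their dimensions.

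Now let $Q(\eta)=\eta\cdot G^{-1}\eta$. For real $\kappa$ we have
\begin{equation}\label{Qstep}
Q(\eta+\kappa g_j)=Q(\eta)+2\kappa\eta_j\,.
\end{equation}
The transposed derivative of $\sigma_j$ is $\eta\mapsto\eta+\tau\eta_jg_j$, which increases $Q$ by $2\tau\eta_j^2$. As before, $DT^\top$ strictly increases $Q$ on non-zero vectors. Thus $\operatorname{sgn}(Q)|Q|^{1/2}$ is an escape function.

By \eqref{shear},
\[
e_n\circ\sigma_j=\sum_{\kappa\in\Z}M_{\lambda_j}(n_j,\kappa)\,e_{n+\kappa g_j}\,.
\]
Let $W_c\subset L^2$ be the closed span of the $e_m$ with $Q(m)>c$. Lemma~\ref{lemM} and \eqref{Qstep} show that $e_n\circ\sigma_j\in\lambda_j^{[n_j]}e_n+W_{Q(n)}$. In particular, composition with $\sigma_j$ preserves each $W_c$. It follows that $e_n\circ T^N\in(\lambda^{[n]})^Ne_n+W_{Q(n)}$, whence
\begin{equation}\label{auto}
\int(e_n\circ T^N)\,\bar e_n\,dx=(\lambda^{[n]})^N\,.
\end{equation}
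Proposition~\ref{proptrace} completes the proof.
\end{proof}

Every unstable dimension $u\in\{1,\dots,d-1\}$ occurs. Indeed, the $m\times m$ matrix $G_m$ with zero diagonal and all other entries $1$ has one positive and $m-1$ negative eigenvalues, so we may take $G_d$, $-G_d$ or $G_{d-u}\oplus(-G_u)$. In the last case the two blocks can be coupled, without changing the signature, by passing to a large multiple and filling in the off-diagonal blocks.

\section{Spectral data in a prescribed homotopy class}\label{sec4}

We know of no way to factor an arbitrary hyperbolic matrix into shears as above. The implicit relation \eqref{rel} avoids this problem, because the conditions to be imposed on $P$ and $R$ turn out to be linear. We first express traces as sums over closed paths in Fourier space. We then choose the matrices so that only constant paths contribute.

Consider \eqref{rel} with $\lambda$ small. Let $\Psi(\theta)$ be the diagonal matrix with entries $\psi_{\lambda_j}'(\theta_j)$, put $J(\theta)=\det(\Id-V\Psi(\theta)R)>0$, and define
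\begin{equation}\label{beta}
\beta(y,\xi)=\int_{\T^d}e^{iy\cdot\psi(\theta)}J(\theta)e^{-i\xi\cdot\theta}\,d\theta\qquad(y,\xi\in\Z^d)\,.
\end{equation}
We write $\det_IX$ for the principal minor of a matrix $X$ with index set $I$, where $\det_\emptyset X=1$.

\begin{lem}\label{lembeta}
Let $\kappa=y+\xi$. Then $\beta(y,\xi)=0$ unless $\kappa_jy_j\geq0$ for all $j$. Moreover,
\[
\beta(y,-y)=\det\nolimits_{\supp y}(\Id+RV)\,\lambda^{[y]}\,.
\]
\end{lem}

\begin{proof}
We have
\[
J(\theta)=\det(\Id-\Psi(\theta)RV)=\sum_I\det\nolimits_I(RV)\prod_{j\in I}\bigl(-\psi_{\lambda_j}'(\theta_j)\bigr)\,.
\]
For each $I$ the corresponding part of \eqref{beta} is a product of $d$ one-dimensional integrals. If $j\notin I$, the $j$th integral is $M_{\lambda_j}(y_j,\kappa_j)$. If $j\in I$ and $y_j\neq0$, an integration by parts shows that it is $-(\xi_j/y_j)M_{\lambda_j}(y_j,\kappa_j)$. The first assertion now follows from Lemma~\ref{lemM}.

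If $j\in I$ and $y_j=\xi_j=0$, the $j$th integral is the mean of $-\psi_{\lambda_j}'$, which is zero. For $\xi=-y$ we are therefore left with $\lambda^{[y]}\sum_{I\subset\supp y}\det_I(RV)$, which is the stated expression.
\end{proof}

Now let $T_1$ and $T_2$ be given by \eqref{rel}, with matrices $A_t,V_t,P_t,R_t$ for $t=1,2$ and the same small $\lambda$. We extend these data, and the associated $\Psi_t$, $J_t$ and $\beta_t$, to all $t\in\Z$ with period $2$. A \emph{closed path} of length $2N$ is a $2N$-periodic sequence $(n_t,\xi_t)$ in $\Z^d\times\Z^d$ such that
\begin{equation}\label{path}
A_t^\top n_t+P_t^\top\xi_t+R_{t-1}^\top\xi_{t-1}=n_{t-1}\qquad(t\in\Z)\,.
\end{equation}
Its \emph{weight} is $\prod_{t=1}^{2N}\beta_t(V_t^\top n_t,\xi_t)$.

\begin{lem}\label{lempaths}
Suppose that $T=T_2\circ T_1$ has an escape function. Then
\[
\tr\cC^N=\lim_{\epsilon\downarrow0}\sum\ \prod_{t=1}^{2N}e^{-\epsilon|n_t|^2}\beta_t(V_t^\top n_t,\xi_t)\,,
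\]
where the sum runs over the closed paths of length $2N$, first over $(\xi_t)$ and then over $(n_t)$.
\end{lem}

\begin{proof}
On $(\T^d)^{2N}$, with indices taken modulo $2N$, define $\theta_t=P_tx_t+R_tx_{t+1}$ and
\[
F_t(x)=A_tx_t+V_t\psi(\theta_t)-x_{t+1}\,.
\]
The zeros of $F=(F_t)$ are the sequences with $x_{t+1}=T_t(x_t)$, so they correspond to the fixed points $x_1$ of $T^N$. Differentiating \eqref{rel} gives $(\Id-V_t\Psi_tR_t)DT_t=A_t+V_t\Psi_tP_t$. Hence, at a zero of $F$,
\[
(DF\,h)_t=\bigl(\Id-V_t\Psi_t(\theta_t)R_t\bigr)\bigl(DT_t(x_t)h_t-h_{t+1}\bigr)\,,
\]
and so $|\det DF|=|\det(\Id-DT^N(x_1))|\prod_tJ_t(\theta_t)$. By \eqref{trace} and \eqref{heat}, applied with $u=\prod_tJ_t(\theta_t)$,
\[
\tr\cC^N=\lim_{\epsilon\downarrow0}\sum_{(n_t)}\int\prod_{t=1}^{2N}e^{-\epsilon|n_t|^2}e^{in_t\cdot F_t(x)}J_t(\theta_t)\,dx\,.
\]
For fixed $(n_t)$ we insert the absolutely convergent Fourier series
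\[
e^{in_t\cdot V_t\psi(\theta_t)}J_t(\theta_t)=\sum_{\xi_t\in\Z^d}\beta_t(V_t^\top n_t,\xi_t)\,e^{i\xi_t\cdot\theta_t}\,.
\]
Integration over $x_t$ retains exactly the terms satisfying \eqref{path}.
\end{proof}

We turn to the choice of matrices. In the rest of this section $\R^d$ carries the $\ell^1$ norm and matrices carry the induced norm. Let $A$ be as in Theorem~\ref{thmA} and put $B=A^\top$. Let $\Pi_s,\Pi_u$ be the spectral projections of $B$ onto its stable and unstable subspaces $E_s,E_u$. Fix a diagonal projection $D_s$ of the same rank as $\Pi_s$, and put $D_u=\Id-D_s$.

\begin{lem}\label{lemV}
There are integer matrices $V_1,V_2$ such that the numbers $q_t=|\det V_t|$ are odd and coprime, and such that the integer matrices $X_t=q_t(V_t^\top)^{-1}$ satisfy
\begin{equation}\label{adapted}
\|X_t^{-1}\Pi_sX_t-D_s\|=\|X_t^{-1}\Pi_uX_t-D_u\|<1/30\,.
\end{equation}
\end{lem}

\begin{proof}
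The set of invertible real matrices $V$ with $\|V^\top\Pi_s(V^\top)^{-1}-D_s\|<1/30$ is open, non-empty and invariant under dilations. It therefore contains arbitrarily large balls, and so meets every congruence class of integer matrices. Choose $V_1\equiv\Id\pmod2$ in this set, and then $V_2\equiv\Id\pmod{2q_1}$.
\end{proof}

We fix these matrices. For $k_1,k_2\in\mathbb N$ put $A_t=A^{k_t}$ and $B_t=B^{k_t}$, with indices again taken modulo $2$.

\begin{lem}\label{lemK}
If $k_1$ and $k_2$ are both sufficiently large, there are integer matrices $K_1,K_2$ such that
\begin{equation}\label{cong}
K_t\equiv B_tX_t\pmod{q_t}\,,\qquad K_t\equiv X_{t-1}\pmod{2q_{t-1}}\,,
\end{equation}
and such that the matrices
\begin{equation}\label{SU}
\begin{aligned}
S_t&=X_t^{-1}\Pi_sK_{t+1}\,,&S_t'&=X_t^{-1}B_{t+1}\Pi_sX_{t+1}\,,\\
U_t&=X_t^{-1}B_t^{-1}\Pi_uK_t\,,&U_t'&=X_t^{-1}B_t^{-1}\Pi_uX_{t-1}
\end{aligned}
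\end{equation}
satisfy
\begin{equation}\label{small}
\|S_t-\tfrac14D_s\|,\ \|U_t-\tfrac14D_u\|,\ \|S_t'\|,\ \|U_t'\|\ \leq\ 1/30\,.
\end{equation}
\end{lem}

\begin{proof}
We first note that $E_u+\Z^d$ is dense in $\R^d$. Otherwise some non-zero $m\in\Z^d$ would be orthogonal to $E_u$. It would then lie in the stable subspace of $A$, and the non-zero integer vectors $A^jm$ would tend to zero.

Put $\ell=2q_1q_2$ and let $\delta>0$. Then $E_u+\ell\Z^d$ is dense too. By compactness of $\R^d/\ell\Z^d$ there is $\rho>0$ such that every vector lies within $\delta$ of $\ell\Z^d+\{e\in E_u:|e|\leq\rho\}$.

By the Chinese remainder theorem, the solutions of \eqref{cong} form a congruence class modulo $\ell$. Applying the preceding statement to each column, we find in this class a matrix
\[
K_t=\tfrac14(\Pi_sX_{t-1}+B_t\Pi_uX_t)+Y_t+Z_t
\]
with $\Pi_sY_t=0$, $\|Y_t\|\leq\rho$ and $\|Z_t\|\leq\delta$. Here $\rho$ does not depend on $k_1,k_2$. Consequently
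\begin{align*}
S_t&=\tfrac14X_t^{-1}\Pi_sX_t+X_t^{-1}\Pi_sZ_{t+1}\,,\\
U_t&=\tfrac14X_t^{-1}\Pi_uX_t+X_t^{-1}B_t^{-1}\Pi_u(Y_t+Z_t)\,.
\end{align*}
Now $B_t\Pi_s$ and $B_t^{-1}\Pi_u$ tend to zero as $k_t\to\infty$. In view of \eqref{adapted} we obtain \eqref{small} by choosing first $\delta$ small and then $k_1,k_2$ large.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Every sufficiently large $k$ can be written as $k_1+k_2$ with $k_1,k_2$ as in Lemma~\ref{lemK}. Define
\begin{equation}\label{PR}
P_t^\top=\frac{B_tX_t-K_t}{q_t}\,,\qquad R_t^\top=\frac{K_{t+1}-X_t}{q_t}\,.
\end{equation}
By \eqref{cong} these are integer matrices, and the entries of $R_t$ are even. Let $T_\lambda=T_2\circ T_1$ and put
\begin{equation}\label{qc}
q=q_1+q_2\,,\qquad c_I=\det\nolimits_I(\Id+R_1V_1)\,\det\nolimits_I(\Id+R_2V_2)\,.
\end{equation}
Each $c_I$ is odd, and $T_0=A^k$. Choose a norm $|\cdot|_*$ in which $B$ strictly contracts $E_s$ and strictly expands $E_u$. Then $|\Pi_u\eta|_*-|\Pi_s\eta|_*$ is an escape function for $A^k$. For small $\lambda$ the map $T_\lambda$ is $C^1$-close to $A^k$, so it is Anosov and has the same escape function.

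Let $(n_t,\xi_t)$ be a closed path of non-zero weight. Introduce the rational vectors
\[
\hat y_t=q_t^{-1}V_t^\top n_t\,,\qquad\hat\xi_t=q_t^{-1}\xi_t\,,\qquad\hat\kappa_t=\hat y_t+\hat\xi_t\,,
\]
so that $n_t=X_t(\hat\kappa_t-\hat\xi_t)$. By Lemma~\ref{lembeta},
\begin{equation}\label{sign}
\hat\kappa_{t,j}(\hat\kappa_{t,j}-\hat\xi_{t,j})\geq0\qquad\text{for all $t$ and $j$.}
\end{equation}
Substituting \eqref{PR} into \eqref{path} gives
\[
B_tX_t(\hat\kappa_t-\hat\xi_t)+(B_tX_t-K_t)\hat\xi_t+(K_t-X_{t-1})\hat\xi_{t-1}=X_{t-1}(\hat\kappa_{t-1}-\hat\xi_{t-1})\,,
\]
that is,
\begin{equation}\label{path2}
X_{t-1}\hat\kappa_{t-1}-B_tX_t\hat\kappa_t=K_t(\hat\xi_{t-1}-\hat\xi_t)\,.
\end{equation}
We apply $\Pi_s$ to this equation at time $t+1$, and $B_t^{-1}\Pi_u$ at time $t$, to get
\begin{align*}
\Pi_sX_t\hat\kappa_t&=\Pi_sK_{t+1}(\hat\xi_t-\hat\xi_{t+1})+B_{t+1}\Pi_sX_{t+1}\hat\kappa_{t+1}\,,\\
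\Pi_uX_t\hat\kappa_t&=B_t^{-1}\Pi_uK_t(\hat\xi_t-\hat\xi_{t-1})+B_t^{-1}\Pi_uX_{t-1}\hat\kappa_{t-1}\,.
\end{align*}
Adding these and multiplying by $X_t^{-1}$ yields, in the notation \eqref{SU},
\begin{equation}\label{path3}
\hat\kappa_t=S_t(\hat\xi_t-\hat\xi_{t+1})+U_t(\hat\xi_t-\hat\xi_{t-1})+S_t'\hat\kappa_{t+1}+U_t'\hat\kappa_{t-1}\,.
\end{equation}
By Lemma~\ref{lemper} in Appendix~\ref{appa}, the relations \eqref{small}, \eqref{sign} and \eqref{path3} force $\hat\kappa_t=0$ for all $t$ and $\hat\xi_t$ to be constant. Hence $\hat y_t$ is a constant vector $n$. Both $q_1n$ and $q_2n$ are integer vectors, and $q_1,q_2$ are coprime, so $n\in\Z^d$.

Conversely, for every $n\in\Z^d$ the sequence $n_t=X_tn$, $\xi_t=-q_tn$ satisfies \eqref{path2} and so is a closed path. By Lemma~\ref{lembeta}, its weight as a path of length $2N$ is
\[
\bigl(\beta_1(q_1n,-q_1n)\,\beta_2(q_2n,-q_2n)\bigr)^N=\bigl(c_{\supp n}\,\lambda^{[qn]}\bigr)^N=\Lambda_n^N\,.
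\]
The family $(\Lambda_n)$ is absolutely summable. Lemma~\ref{lempaths} and dominated convergence therefore give $\tr\cC^N=\sum_n\Lambda_n^N$ for all $N\geq1$, and the theorem follows from Proposition~\ref{proptrace}.
\end{proof}

\section{Invariant measure and correlation decay}\label{sec5}

Let $T$ be as in the corollaries. The eigenvalue $\Lambda_0=1$ is simple, with eigenfunction $e_0$, and all other eigenvalues lie in the open unit disc. The corresponding spectral projection has the form $\mathcal Pf=\ell(f)e_0$, where $\ell$ is a bounded functional on $\cH_a$. The compact operator $\mathcal R=\cC-\mathcal P$ has spectrum $\{\Lambda_n:n\neq0\}\cup\{0\}$, and $\cC^N=\mathcal P+\mathcal R^N$ for $N\geq1$.

For a continuous function $f\in\cH_a$ it follows that
\[
\int f\circ T^N\,dx=(\cC^Nf)_0\to\ell(f)\,.
\]
An Anosov diffeomorphism of a torus is conjugate to an automorphism \cite{Ma}, hence transitive. Birkhoff averages of $f$ therefore converge to $\int f\,d\mu$ at Lebesgue almost every point \cite[Chapter~4]{Bo}, and we conclude that $\ell(f)=\int f\,d\mu$. In Theorem~\ref{thmB}, $\mu$ is Haar measure.

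\begin{proof}[Proof of Corollary~\ref{cora}]
Since $w$ is Lipschitz, $\|e_mf\|_a\leq e^{aL|m|}\|f\|_a$. We may thus choose $a$ so small that $g,h\in\cH_a$ and multiplication by $g$ is bounded on $\cH_a$. With $h_0=h-\mathcal Ph$ we obtain
\[
C_{gh}(N)=\ell\bigl(g\cdot(\cC^N-\mathcal P)h\bigr)=\ell(g\cdot\mathcal R^Nh_0)\qquad(N\geq0)\,.
\]
The bound follows from the spectral radius formula. The Z-transform equals $\zeta\,\ell(g\cdot(\zeta-\mathcal R)^{-1}h_0)$, and the resolvent of a compact operator is meromorphic on $\C\setminus\{0\}$ with poles at the non-zero eigenvalues. In Theorem~\ref{thmB} we have $\max_{n\neq0}|\lambda^{[n]}|=\max_j|\lambda_j|$. By \eqref{auto}, the observables $h=z_j$ and $g=\bar z_j$ have $C_{gh}(N)=\lambda_j^N$, so the bound is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corb}]
None of the $c_I$ vanishes. So $\Lambda_n\neq0$ precisely when $n_j=0$ for every $j$ with $\lambda_j=0$, and in that case
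\[
-\log|\Lambda_n|=\sum_{\lambda_j\neq0}|n_j|\,q\log(1/|\lambda_j|)+O(1)
\]
uniformly in $n$. The number in question thus lies between the numbers of lattice points in two sets of the form
\[
\Bigl\{\eta\in\R^m:\sum_j|\eta_j|\,q\log(1/|\lambda_j|)\leq|\log r|+O(1)\Bigr\}\,.
\]
The main term is the volume of such a set, and the error is of the order of its surface area.
\end{proof}

\section{Conclusion}

Exact solvability is not tied to dimension two, nor to positivity or any arithmetic property of the linear part. Every hyperbolic toral automorphism acquires it after passing to a power. The mechanism differs from that of the earlier examples in that the map need not be rational. It is enough that its graph is cut out by Blaschke factors, since the sign restrictions on their Fourier coefficients then still govern the traces.

Theorem~\ref{thmA} has limitations. It requires $\lambda$ to be small, it does not assert that volume is preserved, and the threshold for $k$ depends on $A$. For $d=2$ no power is needed, by \cite{SBJ22}. For $d\geq3$ we do not know whether every homotopy class contains a solvable map with infinitely many resonances, because Lemma~\ref{lemK} uses strong hyperbolicity. We have also left open the Jordan structure at parameters for which several $\Lambda_n$ coincide.

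\appendix

\section{An inequality for periodic sequences}\label{appa}

Here we prove the fact used in the proof of Theorem~\ref{thmA}. The argument is in the spirit of the stability theory of linear feedback systems with a sign constraint (see, for example, \cite{DV}). As in Section~\ref{sec4}, we use the $\ell^1$ norm, and $D_s,D_u$ are complementary diagonal projections.

\begin{lem}\label{lemper}
Let $(\xi_t)$ and $(\kappa_t)$ be sequences in $\R^d$ with a common period, such that $\kappa_{t,j}(\kappa_{t,j}-\xi_{t,j})\geq0$ for all $t,j$ and
\[
\kappa_t=S_t(\xi_t-\xi_{t+1})+U_t(\xi_t-\xi_{t-1})+S_t'\kappa_{t+1}+U_t'\kappa_{t-1}\,,
\]
where the matrices satisfy \eqref{small}. Then $\kappa_t=0$ for all $t$, and $\xi_t$ is constant.
\end{lem}

\begin{proof}
For real numbers $p$ and $v$ with $v(v-p)\geq0$ we claim that
\begin{equation}\label{scalar}
2|v|\leq|p-4v|-|p|\,.
\end{equation}
This is trivial for $v=0$, and by symmetry we may assume $v>0$, so that $p\leq v$. The right-hand side then equals $4v$ if $p\leq0$, and it equals $4v-2p\geq2v$ if $0<p\leq v$.

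For a periodic sequence let $\|\cdot\|$ denote the sum of the $\ell^1$ norms over one period. Put $\Delta_t=\xi_t-\xi_{t-1}$ and
\[
r_t=\kappa_t-\tfrac14D_s(\xi_t-\xi_{t+1})-\tfrac14D_u(\xi_t-\xi_{t-1})\,.
\]
The recurrence and \eqref{small} give
\begin{equation}\label{rbound}
\|r\|\leq\tfrac1{15}(\|\Delta\|+\|\kappa\|)\,.
\end{equation}
Let $\epsilon_j=1$ if the $j$th diagonal entry of $D_s$ is $1$, and $\epsilon_j=-1$ otherwise. The definition of $r_t$ then reads
\begin{equation}\label{component}
\xi_{t,j}-4\kappa_{t,j}=\xi_{t+\epsilon_j,j}-4r_{t,j}\,.
\end{equation}
Applying \eqref{scalar} with $p=\xi_{t,j}$ and $v=\kappa_{t,j}$, we find
\[
2|\kappa_{t,j}|\leq|\xi_{t+\epsilon_j,j}|-|\xi_{t,j}|+4|r_{t,j}|\,.
\]
When we sum over $j$ and over a period, the terms involving $\xi$ cancel, leaving $\|\kappa\|\leq2\|r\|$. By \eqref{component} we also have $\|\Delta\|=4\|\kappa-r\|\leq12\|r\|$. Now \eqref{rbound} gives $\|r\|\leq\frac{14}{15}\|r\|$. Hence $r=0$, and so $\kappa=0$ and $\Delta=0$.
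\end{proof}

\end{document}
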